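\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\hm}{\widehat{m}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\len}{\operatorname{length}}

\begin{document}

\title[Laurent polynomials vanishing on several wheels]
{Symmetric Laurent Polynomials of Type $(BC)_n$ Vanishing on Several Wheels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $m$, we give a basis of the ideal of symmetric Laurent polynomials of type $(BC)_n$ that vanish whenever the variables contain $m$ disjoint wheels. It consists of regularized Koornwinder-Macdonald polynomials at $t^{k+1}q^{r-1}=1$, indexed by an explicit set of partitions. The same holds in type $A$. Such bases were known for $m=1$ and, in type $A$, for $(k,r,m)=(1,2,2)$. The proof combines the duality relation with loop-erased walks on a cylinder. For $r=2$ we also treat polynomials of bounded degree in each variable. This gives the Hilbert function of a family of coincident root loci and proves a conjecture of Raicu, Sam, Weyman and Yang.
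\end{abstract}

\maketitle

\section{Introduction}

Fix integers $k\geq1$, $r\geq2$ and $n\geq k+1$, and put
\[
\ell=k+1,\qquad s=r-1,\qquad N=\lfloor n/\ell\rfloor .
\]
Let $\kappa=\gcd(\ell,s)$, and choose $\zeta\in\CC$ so that $\zeta^{s/\kappa}$ is a primitive $\kappa$-th root of unity. Set $t_0=u^{s/\kappa}$ and $q=\zeta u^{-\ell/\kappa}$, where $u$ is either an indeterminate or a nonzero complex number that is not a root of unity. Then
\begin{equation}\label{res}
t_0^xq^y=1\iff (x,y)\in\ZZ(\ell,s).
\end{equation}
We keep $q$ fixed, regard $t$ as an indeterminate, and study the specialization $t=t_0$. Let $a,b,c,d$ be indeterminates, $a^*=(abcd/q)^{1/2}$ and $\KK=\CC(u,a,b,c,d,a^*)$.

A \emph{wheel} is a sequence $(x_1,\dots,x_\ell)$ with
\[
x_{i+1}=t_0q^{s_i}x_i\quad(1\leq i\leq k),\qquad s_i\in\ZZ_{\geq0},\quad s_1+\dots+s_k\leq s .
\]
Let $W_n=\mathfrak S_n\ltimes(\ZZ_2)^n$. We denote by
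\[
J_m\subseteq\KK[x_1^{\pm1},\dots,x_n^{\pm1}]^{W_n},\qquad
J_m^A\subseteq\KK[x_1,\dots,x_n]^{\mathfrak S_n}
\]
the ideals of elements that vanish whenever the variables contain $m$ disjoint wheels. Thus $0=J_0\subseteq J_1\subseteq\dots\subseteq J_N$, and $J_m$ is the whole ring for $m>N$.

Let $\pi_n$ be the set of partitions $\lambda=(\lambda_1\geq\dots\geq\lambda_n\geq0)$. Write $P_\lambda$ for the Koornwinder-Macdonald polynomial and $P^A_\lambda$ for the Macdonald polynomial. The case of one wheel is due to Feigin, Jimbo, Miwa and Mukhin in type $A$, and to Kasatani in type $(BC)_n$.

\begin{thm}[\cite{FJMM,K1}]\label{old}
Let $u$ be an indeterminate. If $\lambda_i-\lambda_{i+k}\geq r$ for all $i$, then $P_\lambda$ and $P^A_\lambda$ are regular at $t=t_0$. Their specializations form bases of $J_1$ and $J^A_1$.
\end{thm}

With more wheels, eigenvalues collide and single polynomials $P_\lambda$ no longer suffice. Kasatani, Miwa, Sergeev and Veselov \cite{KMSV} treated $J_2^A$ for $(k,r)=(1,2)$, using combinations of two Macdonald polynomials. Kasatani introduced nonsymmetric versions of all the ideals, in type $A$ \cite{K2} and in type $(C^\vee_n,C_n)$ \cite{K3}, and found bases for $m=1$. In type $A$ these ideals form a composition series of the polynomial representation of the double affine Hecke algebra \cite{En,ES}. In the rational limit, the characters of the factors are governed by decomposition numbers; see \cite{En,EGL}. To our knowledge, no basis was known for general $m$ in either type. We give one for all $k,r,m,n$.

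\begin{defn}
A \emph{cluster of weight $j\geq1$} in $\lambda$ is a block of $j\ell$ consecutive parts $\lambda_{p-j\ell+1},\dots,\lambda_p$ such that
\[
\lambda_{p-i\ell+1}-\lambda_p\leq is\qquad(1\leq i\leq j).
\]
Let $w(\lambda)$ be the largest total weight of a family of disjoint clusters in $\lambda$.
\end{defn}

The condition in Theorem \ref{old} says that $w(\lambda)=0$. For $(k,r)=(1,2)$ we have $w(2,0,0,0)=2$ and $w(2,2,2,0)=1$, and the partitions with $w(\lambda)<2$ are those found in \cite{KMSV}.

Put $y(\lambda)=(t^{n-1}q^{\lambda_1},t^{n-2}q^{\lambda_2},\dots,q^{\lambda_n})$. We call $\lambda$ and $\mu$ \emph{linked} if $y(\lambda)$ and $y(\mu)$ agree up to permutation at $t=t_0$. Linked partitions have the same size. Write $\mu\prec\lambda$ if $|\mu|<|\lambda|$, or if $|\mu|=|\lambda|$ and $\mu_i>\lambda_i$ at the last index where they differ. The \emph{leading partition} of a polynomial is the $\prec$-largest one in its expansion in symmetric monomials. Our main result is the following.

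\begin{thm}\label{main}
For each $\lambda\in\pi_n$ there is a combination
\[
\bar P_\lambda=P_\lambda+\sum_{\substack{\mu\prec\lambda\\ \mu\text{ linked to }\lambda}}c_{\lambda\mu}P_\mu,\qquad c_{\lambda\mu}\in\KK(t),
\]
regular at $t=t_0$, such that for every $m\geq1$ the set
\[
\{\bar P_\lambda|_{t=t_0}\ ;\ w(\lambda)<m\}
\]
is a basis of $J_m$. In particular, the leading partitions of $J_m$ are exactly those with $w(\lambda)<m$. If $w(\lambda)=0$, then $\bar P_\lambda=P_\lambda$. The same statements hold for $J^A_m$ and the polynomials $P^A_\lambda$.
\end{thm}

The coefficients $c_{\lambda\mu}$ come from a finite linear system; we do not give them in closed form. The parameters $a,b,c,d$ may also be specialized (Remark \ref{num}).

For $r=2$ we can also bound the degree in each variable. In this case a wheel is $(z,uz,\dots,u^kz)$ up to order. Let $J^0_m\subseteq\CC[x_1,\dots,x_n]^{\mathfrak S_n}$ be the ideal defined by the same conditions at $u=1$. An \emph{upper cluster} of weight $j$ is a block of consecutive parts $\alpha_1\geq\dots\geq\alpha_{j\ell}$ with $\alpha_1-\alpha_{i\ell}\leq i$ for $1\leq i\leq j$. The last $j\ell$ parts form a \emph{base cluster} of weight $j$ if they are all at most $j$. Let $w^+(\lambda)$ be the largest total weight of a disjoint family of upper and base clusters.

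\begin{thm}\label{bounded}
Let $r=2$ and let $u$ be an indeterminate. For each of $J_m$, $J^A_m$ and $J^0_m$, the lexicographically leading partitions are exactly those with $w^+(\lambda)<m$. Hence the elements of degree at most $M$ in each variable form a space of dimension
\[
\sharp\{\lambda\in\pi_n\ ;\ \lambda_1\leq M,\ w^+(\lambda)<m\}.
\]
\end{thm}

This determines the Hilbert function of the variety of binary forms with $m$ roots of multiplicity $\ell$, and it settles a conjecture from \cite{RSWY} (Corollary \ref{conj}). For $r\geq3$ and $m\geq2$ we do not prove the count with a bound on each variable; see Remark \ref{open}.

We now describe the method. As in \cite{K1}, a lower estimate of $\dim J_m$ comes from the duality relation and an upper estimate from the dual space. The difference is that we treat all $m$ at once. The evaluation pairing gives a Jantzen filtration whose terms lie in the ideals $J_m$. Its determinant therefore bounds $\sum_m\dim J_m$ from below (Section 4). To compute the order of this determinant, we draw the boundary of a partition on a cylinder, as Loehr and Warrington do in \cite{LW}. Fomin's identity \cite{Fo} then expresses the order through the number of loops erased from these paths (Section 3). The erased loops are clusters, and clusters cannot be leading partitions. This bounds each $\dim J_m$ from above, and the two estimates meet (Section 5). Section 6 treats $r=2$.

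\section{Properties of the Koornwinder-Macdonald and Macdonald polynomials}

Let $\OO=\KK[t]_{(t-t_0)}$. Let $\varphi$ be the specialization $t=t_0$, and let $Z$ be the order of vanishing there. By (\ref{res}), for $(x,y)\neq(0,0)$ the order $Z(1-t^xq^y)$ is $1$ if $(x,y)\in\ZZ(\ell,s)$ and $0$ otherwise.

Let $\Lambda_\OO$ and $\Lambda^A_\OO$ be our two rings with coefficients in $\OO$. Their monomial bases are $\hm_\lambda$ and $m_\lambda$. The polynomials $P_\lambda$ and $P^A_\lambda$ are unitriangular in these bases for the dominance order. Both $\prec$ and the lexicographic order refine the dominance order.

We recall the facts that we use. Let $P^*_\lambda$ be the polynomial with the dual parameters $a^*$, $ab/a^*$, $ac/a^*$, $ad/a^*$. Put $u_\lambda(f)=f(a^*y(\lambda))$ and $u^*_\lambda(f)=f(a\,y(\lambda))$.

\smallskip
\noindent(K1) For $g\in\Lambda_\OO$ there is an operator $g(D)$ on $\Lambda_\OO$ with $g(D)P_\lambda=u_\lambda(g)P_\lambda$. It is a polynomial over $\OO$ in van Diejen's commuting difference operators, whose coefficients are Laurent polynomials in $t$. See \cite{vD} and \cite[\S2]{K1}.

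\smallskip
\noindent(K2) The duality relation \cite{vD,Sa1} is
\[
u^*_\mu(P_\lambda)\,u_0(P^*_\mu)=u_\lambda(P^*_\mu)\,u^*_0(P_\lambda).
\]

\noindent(K3) By the evaluation formulas \cite{vD,Sa1} and \cite[VI (6.11), (6.11$'$)]{Mac}, each of $u^*_0(P_\lambda)$, $u_0(P^*_\lambda)$ and $P^A_\lambda(y(0))$ is a unit of $\OO$ times
\begin{equation}\label{eval}
\prod_{i<j}\frac{(t^{j-i+1};q)_{\lambda_i-\lambda_j}}{(t^{j-i};q)_{\lambda_i-\lambda_j}}
=\frac1{h_\lambda}\prod_{(i,j)\in\lambda}(1-t^{n-i+1}q^{j-1}).
\end{equation}
Here $h_\lambda=\prod(1-q^{\mathsf a}t^{\mathsf l+1})$ and $h'_\lambda=\prod(1-q^{\mathsf a+1}t^{\mathsf l})$, where $\mathsf a,\mathsf l$ run over the arms and legs of the boxes of $\lambda$. We write $z(\lambda)$ for the order $Z$ of (\ref{eval}).

\smallskip
\noindent(M1) Let $T_I$ multiply the variables $x_i$, $i\in I$, by $q$. The operator
\[
D^A(X)=\sum_{I}X^{|I|}\,t^{\binom{|I|}2}\prod_{i\in I,\,j\notin I}\frac{tx_i-x_j}{x_i-x_j}\;T_I
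\]
preserves $\Lambda^A_\OO$ and has the eigenvalue $\prod_i(1+Xy_i(\lambda))$ on $P^A_\lambda$ \cite[VI.3--4]{Mac}. So each $g\in\Lambda_\OO^A$ gives an operator $g(D)$ on $\Lambda_\OO^A$ with $g(D)P^A_\lambda=g(y(\lambda))P^A_\lambda$.

\smallskip
\noindent(M2) The Cauchy identity \cite[VI (4.13), (6.17)]{Mac} gives
\[
\prod_{i=1}^n\frac1{(x_i;q)_\infty}=\sum_{\lambda\in\pi_n} \frac{t^{\sum(i-1)\lambda_i}}{h'_\lambda}P^A_\lambda .
\]

\noindent(M3) The interpolation polynomial of $\mu$ \cite{Kn,Ok,Sa2} is $P^A_\mu$ plus terms of lower degree. It vanishes at $y(\lambda)$ for $|\lambda|\leq|\mu|$, $\lambda\neq\mu$. Its value at $y(\mu)$ is $\pm h'_\mu$ times a monomial in $q,t$. Hence, for each $\delta\geq0$,
\[
Z\Bigl(\det\bigl(m_\mu(y(\lambda))\bigr)_{|\lambda|,|\mu|\leq\delta}\Bigr)=\sum_{|\lambda|\leq\delta}Z(h'_\lambda).
\]

A \emph{class} is an equivalence class of linked partitions. For a class $\Gamma$, let $\Pi_\Gamma$ be the projection onto the span of $\{P_\lambda\}_{\lambda\in\Gamma}$ along the other $P_\mu$.

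\begin{lem}\label{proj}
On polynomials of bounded degree, $\Pi_\Gamma=g(D)$ for some $g\in\Lambda_\OO$. The elements $\Pi_\Gamma\hm_\lambda$, $\lambda\in\Gamma$, form a basis of the direct summand $V_\Gamma=\Pi_\Gamma\Lambda_\OO$. They are unitriangular for the dominance order with respect to both the $P_\mu$ and the $\hm_\mu$. If $\Gamma=\{\lambda\}$, then $P_\lambda$ is regular at $t_0$. The same holds for $P^*_\lambda$, and for $P^A_\lambda$ with $V_\Gamma^A=\Pi_\Gamma\Lambda^A_\OO$.
\end{lem}

\begin{proof}
Suppose that $\lambda$ and $\mu$ are not linked. Since $a^*$ is transcendental over $\CC(u)$, the points $a^*y(\lambda)$ and $a^*y(\mu)$ lie in different $W_n$-orbits at $t=t_0$. So the kernels of $u_\lambda$ and $u_\mu$ in $\Lambda_\OO$ are comaximal, and the Chinese remainder theorem gives $g$. The remaining claims follow from the triangularity of the $P_\lambda$. The other two cases are identical.
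\end{proof}

Let $A_\Gamma\subseteq\OO^\Gamma$ consist of the vectors $(g(y(\lambda)))_{\lambda\in\Gamma}$ with $g\in\Lambda^A_\OO$.

\begin{prop}\label{index}
$\len(\OO^\Gamma/A_\Gamma)=\sum_{\lambda\in\Gamma}Z(h'_\lambda)$.
\end{prop}

\begin{proof}
The homogeneous components of the left side of (M2) lie in $\Lambda^A_\OO$. Applying $g(D)\Pi_\Gamma$, we see that the map
\[
(g_\lambda)\longmapsto\sum_{\lambda\in\Gamma}g_\lambda\,t^{\sum(i-1)\lambda_i}P^A_\lambda/h'_\lambda
\]
sends $A_\Gamma$ into $V^A_\Gamma$. Since $V^A_\Gamma$ has a basis that is unitriangular in the $P^A_\lambda$, the determinant of this map has order $\len(\OO^\Gamma/A_\Gamma)-\sum_\Gamma Z(h'_\lambda)$. This order is nonnegative, which proves $\geq$.

Let $S=\{\lambda\in\pi_n\,;\,|\lambda|\leq\delta\}$. By Lemma \ref{proj}, the image of $\Lambda^A_\OO$ in $\OO^S$ is $\prod_{\Gamma\subseteq S}A_\Gamma$. By (M3), its colength is at most $\sum_SZ(h'_\lambda)$. So equality holds for every class.
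\end{proof}

\section{Paths on a cylinder}

The \emph{path} of $\lambda\in\pi_n$ starts at $(0,0)$ and takes horizontal steps $(1,0)$ and vertical steps $(0,1)$. Its horizontal steps start at the points $(n-i,\lambda_i)$, and it ends with infinitely many vertical steps. We view it as a walk from the origin $o$ in the directed graph
\[
\mathcal C=\ZZ^2/\ZZ(\ell,s).
\]
A closed walk in $\mathcal C$ has $j\ell$ horizontal and $js$ vertical steps for some $j$, which we call its \emph{winding number}. A \emph{cycle} is a nonempty closed walk without repeated vertices.

We parametrize lattice paths in $\ZZ^2$ by $x+y$. If one path is strictly to the left of another at some time and strictly to the right at another time, then they meet in between.

\begin{lem}\label{basic}
\begin{enumerate}
\item[(i)] Two partitions are linked if and only if their paths use each edge of $\mathcal C$ equally often.
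\item[(ii)] Every cycle has winding number $1$. In a self-avoiding walk with an infinite vertical tail, any $\ell+s$ consecutive steps include fewer than $\ell$ horizontal ones.
\item[(iii)] Suppose that a cycle $C$ leaves $v$ vertically. Then a walk that leaves $v$ horizontally and has an infinite vertical tail meets $C$ again.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By (\ref{res}), linking means that the horizontal edges agree with multiplicity. The vertical edges are then determined by the balance of arrivals and departures at each vertex.

(ii) The number of horizontal steps in a window of $\ell+s$ steps changes by at most one as the window slides. It equals $\ell$ exactly when the window is closed. Around a closed walk its average is $\ell$, so some window is closed. Along a self-avoiding walk it never equals $\ell$, and it ends at $0$.

(iii) Lift $C$ to a periodic path. The lifted walk is to its right after one step, and eventually to its left.
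\end{proof}

Every finite walk has a unique decomposition
\begin{equation}\label{dec}
\omega_0\,e_1\,\omega_1\cdots e_p\,\omega_p
\end{equation}
with the following properties. The edges $e_i$ form a self-avoiding walk $\gamma=(\gamma_0,\dots,\gamma_p)$, and $\omega_i$ is a closed walk at $\gamma_i$ that avoids $\gamma_{i+1},\dots,\gamma_p$. To find it, cut at the first visit to the endpoint and repeat. We call $\gamma$ the \emph{backward loop erasure}. The \emph{forward} loop erasure is defined in the same way, with $\omega_i$ avoiding $\gamma_0,\dots,\gamma_{i-1}$.

The path of $\lambda$ eventually visits only new vertices, so both decompositions apply to it. Let $L(\lambda)$ and $L^+(\lambda)$ be the total winding number of the $\omega_i$ in the backward and the forward decomposition.

\begin{lem}\label{Lw}
$L(\lambda)\leq w(\lambda)$.
\end{lem}

\begin{proof}
Let $\omega$ be one of the closed walks in the backward decomposition, with winding number $j\geq1$. We show that its horizontal steps form a cluster. Draw $\omega$ as a path from $(0,0)$ to $(j\ell,js)$, with horizontal steps at heights $0\leq\beta_1\leq\dots\leq\beta_{j\ell}\leq js$. It suffices to prove $\beta_{i\ell}\leq is$ for $1\leq i<j$.

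Suppose that $\beta_{i\ell}>is$. Lift the remainder of $\gamma$ so that it starts at $(i\ell,is)$. At time $i(\ell+s)$ this lift is strictly to the right of $\omega$. At time $j(\ell+s)$ it is strictly to the left, by Lemma \ref{basic}(ii). So $\omega$ meets a later vertex of $\gamma$, a contradiction.
\end{proof}

Consider the pairs of steps of a walk that leave the same vertex of $\mathcal C$ in different directions. Count such a pair as $+1$ if the earlier step is horizontal, and as $-1$ otherwise. Let $\sigma$ be the total.

\begin{lem}\label{sigma}
$z(\lambda)+Z(h'_\lambda)=N-\sigma(\lambda)$.
\end{lem}

\begin{proof}
For $j\geq1$ and $T\geq0$, let $js+\nu_j(T)$ be the number of vertical steps among the steps $T+1,\dots,T+j(\ell+s)$ of the path. Let $[x\to y]$ be the number of pairs $(j,T)$ with $\nu_j(T)=x$ and $\nu_j(T+1)=y$. A window is closed exactly when $\nu_j(T)=0$, so
\[
\sigma(\lambda)=[0\to1]-[0\to-1].
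\]

The boxes of $\lambda$ correspond to pairs consisting of a vertical step and a later horizontal step. Between these two steps there are $\mathsf a$ vertical and $\mathsf l$ horizontal steps. A transition $0\to-1$ is a box with $(\mathsf l,\mathsf a+1)=j(\ell,s)$. A transition $1\to0$ is a box with $(\mathsf l+1,\mathsf a)=j(\ell,s)$. Hence $[0\to-1]=Z(h'_\lambda)$ and $[1\to0]=Z(h_\lambda)$.

Each $\nu_j$ is eventually positive, and it is always positive if $j>N$. For $j\leq N$, we have $\nu_j(0)>0$ if and only if $\lambda_{n-j\ell+1}>js$. By (\ref{eval}), the number of such $j$ is $z(\lambda)+Z(h_\lambda)$. Therefore
\[
[0\to1]-[1\to0]=N-z(\lambda)-Z(h_\lambda),
\]
and the lemma follows.
\end{proof}

In general $\sigma(\lambda)\neq L(\lambda)$. However, they have the same sum over each class.

\begin{prop}\label{sum}
On each class $\Gamma$, the functions $L$ and $L^+$ have the same distribution, and
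\[
\sum_{\lambda\in\Gamma}\bigl(z(\lambda)+Z(h'_\lambda)\bigr)=\sum_{\lambda\in\Gamma}\bigl(N-L(\lambda)\bigr).
\]
\end{prop}

\begin{proof}
Truncate the paths of $\Gamma$ at a common vertex $v_\infty$ of their tail, chosen so that it and all later vertices are visited only once. Let $\mathcal G$ be the finite graph formed by the remaining edges, and give each edge an indeterminate weight. The weight $\wt$ of a walk is the product of its edge weights. By Lemma \ref{basic}(i), the paths of $\Gamma$ are exactly the walks from $o$ to $v_\infty$ in $\mathcal G$ whose weight is one particular monomial. So it suffices to compare generating functions of all such walks.

For a set $U$ of vertices, let $\Delta_U=\det(1-B_U)$, where $B_U$ is the weighted adjacency matrix of $\mathcal G\setminus U$. Let $G_U(v,v')$ be the total weight of the walks from $v$ to $v'$ that avoid $U$. We omit $U$ when it is empty. Cramer's rule gives $G_U(v,v)=\Delta_{U\cup\{v\}}/\Delta_U$ for $v\notin U$. By (\ref{dec}), we obtain the well-known formula (see \cite{Vi})
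\begin{equation}\label{LE}
\sum_{\text{walks avoiding $U$, with erasure }\gamma}\wt=\wt(\gamma)\,\frac{\Delta_{U\cup\gamma}}{\Delta_U}
\end{equation}
for either loop erasure. This proves the first claim. By Lemma \ref{sigma}, it remains to show that $\sum L\cdot\wt=\sum\sigma\cdot\wt$.

Let $\partial$ be the derivation that multiplies a monomial by $1/\ell$ times its number of horizontal edges. Expand $\Delta_U$ as a signed sum over families of disjoint cycles. By Lemma \ref{basic}(ii),
\[
\partial\Delta_U=-\sum_{C\cap U=\emptyset}\wt(C)\,\Delta_{U\cup C},
\]
where $C$ runs over cycles. Using (\ref{LE}), we get
\[
\sum L\cdot\wt=\sum_\gamma\wt(\gamma)\,\partial\frac{\Delta_\gamma}{\Delta}
=\sum_C\wt(C)\frac{\Delta_C}{\Delta}\bigl(G(o,v_\infty)-G_C(o,v_\infty)\bigr).
\]
The last bracket counts the walks that meet $C$. Cut such a walk at its last vertex $v$ on $C$. By Lemma \ref{basic}(iii), the walk leaves $v$ vertically and $C$ leaves $v$ horizontally. Write $v'=v+(1,0)$ and $v''=v+(0,1)$. Let $\xi'_v$ and $\xi''_v$ be the weights of the edges $v\to v'$ and $v\to v''$, taken to be zero for an edge outside $\mathcal G$. Then
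\begin{equation}\label{Lside}
\sum L\cdot\wt=\sum_vG(o,v)\,\xi''_v\sum_{C\ni(v\to v')}\wt(C)\frac{\Delta_C}{\Delta}\,G_C(v'',v_\infty).
\end{equation}

On the other hand, the definition of $\sigma$ gives
\[
\sum\sigma\cdot\wt=\sum_vG(o,v)\,\xi'_v\xi''_v\bigl(G(v',v)G(v'',v_\infty)-G(v',v_\infty)G(v'',v)\bigr).
\]
Fomin's identity \cite[Theorem 6.1]{Fo} states that this $2\times2$ minor is unchanged if, in both products, the walk from $v''$ is required to avoid the forward loop erasure of the walk from $v'$. By (\ref{LE}), the minor therefore equals
\[
\sum_{\gamma:\,v'\to v}\wt(\gamma)\frac{\Delta_\gamma}{\Delta}G_\gamma(v'',v_\infty)
-\sum_{\gamma:\,v'\to v_\infty}\wt(\gamma)\frac{\Delta_\gamma}{\Delta}G_\gamma(v'',v),
\]
where $\gamma$ is self-avoiding. A nonzero term of the second sum would give a cycle that leaves $v$ vertically and avoids $\gamma$. This is impossible by Lemma \ref{basic}(iii). In the first sum, $\gamma$ and the edge $v\to v'$ form a cycle $C$. We obtain the right side of (\ref{Lside}).
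\end{proof}

\section{The spaces $I_m$ and $J_m$}

In this section we construct elements of $J_m$. For $f,g\in\Lambda_\OO$, consider the evaluation pairing
\[
\langle f,g\rangle=u^*_0(g(D)f)\in\OO .
\]
We have $\langle P_\lambda,g\rangle=u_0^*(P_\lambda)u_\lambda(g)$. Hence (K2) gives
\begin{equation}\label{dual}
\langle f,P^*_\mu\rangle=u_0(P^*_\mu)\,u^*_\mu(f).
\end{equation}
Define
\[
\FF^i=\{f\in\Lambda_\OO\ ;\ Z\langle f,g\rangle\geq i\text{ for all }g\in\Lambda_\OO\},\qquad
I_m=\varphi(\FF^{N-m+1}).
\]
Each $\FF^i$ is stable under the operators $g(D)$.

The next two statements extend the argument with thick partitions in \cite{K1,KMSV}.

\begin{lem}\label{thick}
Let $0\leq m\leq N$, and divide the first $m\ell$ parts of $\mu$ into $m$ blocks of $\ell$ consecutive parts. Suppose that the parts within each block differ by at most $s$, and that all other differences $\mu_i-\mu_{i+1}$ exceed $2Ns$. Then $\mu$ is linked to no other partition, and $z(\mu)=N-m$.
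\end{lem}

\begin{proof}
Let $\lambda$ be linked to $\mu$, and fix $1\leq i\leq\ell$. By (\ref{res}), the sequence $(\lambda_{i+j\ell}+js)_j$ is a rearrangement of $(\mu_{i+j\ell}+js)_j$. The latter drops by more than $s$ at each step, while the former never rises by more than $s$. So the two sequences coincide, and $\lambda=\mu$.

By the left side of (\ref{eval}),
\[
z(\mu)=\sum_{j=1}^N\Bigl(\sharp\{i\,;\,\mu_i-\mu_{i+j\ell-1}>js\}-\sharp\{i\,;\,\mu_i-\mu_{i+j\ell}>js\}\Bigr).
\]
The term $j=1$ equals $1-m$, and every other term equals $1$.
\end{proof}

\begin{prop}\label{incl}
$I_m\subseteq J_m$ for $0\leq m\leq N$. In particular, $I_0=0$.
\end{prop}

\begin{proof}
Let $f\in\FF^{N-m+1}$, and let $\mu$ be as in Lemma \ref{thick}. Then $P^*_\mu\in\Lambda_\OO$ by Lemma \ref{proj}, and $Z(u_0(P_\mu^*))=N-m$. By (\ref{dual}), $\varphi(f)$ vanishes at the point $\varphi(a\,y(\mu))$.

Each block of $\mu$, read backwards, gives a wheel at this point, and its exponents $s_i$ can be prescribed freely. For fixed exponents, the positions of the wheels and the remaining coordinates run through arbitrarily large product grids, because $q$ is not a root of unity. Hence $\varphi(f)\in J_m$.
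\end{proof}

Let $J_{m,\delta}$ be the subspace of $J_m$ spanned by elements involving only $\hm_\lambda$ with $|\lambda|\leq\delta$. Define $J^A_{m,\delta}$ in the same way. Let $V$ be the $\OO$-span of the $\hm_\lambda$ with $\lambda\in S=\{|\lambda|\leq\delta\}$, and put
\[
I_{m,\delta}=\varphi(\FF^{N-m+1}\cap V)\subseteq J_{m,\delta}.
\]

\begin{cor}\label{lower}
$\displaystyle\sum_{m=1}^N\dim I_{m,\delta}\geq\sum_{|\lambda|\leq\delta}(N-L(\lambda))$.
\end{cor}

\begin{proof}
Let $A\subseteq\OO^S$ be the lattice of vectors $(u_\lambda(g))_{\lambda\in S}$ with $g\in\Lambda_\OO$. It has full rank. The pairing factors through $V\times A$. Since the $P_\lambda$ are unitriangular, its determinant has order
\[
\sum_{\lambda\in S}z(\lambda)+\len(\OO^S/A).
\]
By the Smith normal form, this order equals $\sum_{i\geq1}\dim\varphi(\FF^i\cap V)$. The terms with $i>N$ vanish because $I_0=0$.

The function $g(a^*y)$ is a symmetric Laurent polynomial in $y$, and $y_1\cdots y_n$ is a constant unit on each class. So $A\subseteq\prod_{\Gamma\subseteq S}A_\Gamma$. Now apply Propositions \ref{index} and \ref{sum}.
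\end{proof}

\section{Estimate of $\dim J_m$}

We first work in type $A$. The invariance in the next lemma is well known; we include the short proof.

\begin{lem}\label{inv}
$J^A_m$ is stable under $D^A(X)$ at $t=t_0$.
\end{lem}

\begin{proof}
Take a point $x$ containing $m$ disjoint wheels and otherwise generic. Its coordinates are distinct. Index a wheel cyclically, with $s_\ell=s-s_1-\dots-s_k$, so that $x_{i+1}=t_0q^{s_i}x_i$ for all $i\in\ZZ/\ell$. The shift $T_I$ changes each $s_i$ by at most one and preserves their sum. An exponent becomes negative only if $s_i=0$, $i\in I$ and $i+1\notin I$. In that case the coefficient of $T_I$ vanishes at $x$. So all remaining terms evaluate the polynomial at points that contain $m$ disjoint wheels.
\end{proof}

\begin{prop}\label{cluster}
Let $n=j\ell$, and suppose that the whole of $\lambda$ is a cluster of weight $j$. Then $\lambda$ is not a leading partition of $J^A_j$.
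\end{prop}

\begin{proof}
Suppose that a homogeneous $f\in J^A_j$ has leading partition $\lambda$. By the definition of $\prec$, $f$ is divisible by $(x_1\cdots x_n)^{\lambda_n}$. So we may assume that $\lambda_n=0$. The cluster condition becomes
\begin{equation}\label{nocrit}
\lambda_{n-i\ell+1}\leq is\qquad(1\leq i\leq j).
\end{equation}
This says that no horizontal edge of the path ends on the vertical ray strictly above $o$. By Lemma \ref{basic}(i), the same holds for every $\mu$ in the class $\Gamma$ of $\lambda$.

Since $n=j\ell$, the tail of such a path lies on this ray. Following its loop erasure backwards, we can use only vertical edges until we reach $o$. So the loop erasure is the ray itself, and $L(\mu)=j=N$ on $\Gamma$.

Consider the pairing
\[
V^A_\Gamma\times A_\Gamma\to\OO,\qquad (F,g)\mapsto(g(D)F)(y(0)).
\]
By Propositions \ref{index} and \ref{sum}, its determinant has order
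\[
\sum_{\mu\in\Gamma}(z(\mu)+Z(h'_\mu))=\sum_{\mu\in\Gamma}(N-L(\mu))=0 .
\]
So it is nondegenerate at $t=t_0$.

On the other hand, $\Pi_\Gamma f\in\varphi(V^A_\Gamma)$ has leading partition $\lambda$, so it is nonzero. By Lemma \ref{inv}, all the elements $g(D)\Pi_\Gamma f$ lie in $J^A_j$. They vanish at $(t_0^{n-1},\dots,t_0,1)$, because this point consists of $j$ wheels. This contradicts nondegeneracy.
\end{proof}

\begin{prop}\label{upper}
Every leading partition $\lambda$ of $J^A_m$ or $J_m$ satisfies $w(\lambda)<m$.
\end{prop}

\begin{proof}
The set of points containing $m$ disjoint wheels is stable under scaling. So the part of highest degree of an element of $J_m$ lies in $J^A_m$, and it has the same leading partition. It therefore suffices to treat a homogeneous $f\in J^A_m$ with leading partition $\lambda$.

Suppose that $\lambda$ contains disjoint clusters $\alpha^1,\dots,\alpha^p$ with weights $j_1+\dots+j_p\geq m$. Let $\alpha^0$ consist of the remaining parts. By Proposition \ref{cluster}, for each $i\geq1$ there is a linear form $\theta_i$ on the symmetric polynomials in $j_i\ell$ variables such that:
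\begin{itemize}
\item $\theta_i$ is supported in degree $|\alpha^i|$ and vanishes on $J^A_{j_i}$;
\item $\theta_i(m_{\alpha^i})=1$, and $\theta_i(m_\beta)=0$ for $\beta\prec\alpha^i$.
\end{itemize}
Let $\theta_0$ extract the coefficient of $m_{\alpha^0}$. Divide the variables into the corresponding groups, and put $\theta=\theta_0\otimes\dots\otimes\theta_p$. This form factors through restriction to the points at which the $i$-th group consists of $j_i$ wheels for all $i\geq1$. Hence $\theta(f)=0$.

For partitions of the same size and length, $\beta\prec\alpha$ means that the smallest integer with different multiplicities occurs more often in $\alpha$. So $\prec$ is compatible with unions of parts. It follows that $\theta(m_\lambda)=1$ and $\theta(m_\mu)=0$ for $\mu\prec\lambda$. Thus $\theta(f)\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $1\leq m\leq N$, Proposition \ref{incl} and Proposition \ref{upper} with its proof give
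\begin{equation}\label{chain}
\dim I_{m,\delta}\leq\dim J_{m,\delta}\leq\dim J^A_{m,\delta}\leq\sharp\{\lambda\,;\,|\lambda|\leq\delta,\ w(\lambda)<m\}.
\end{equation}
Sum over $m$. By Lemma \ref{Lw}, the right side becomes
\[
\sum_{|\lambda|\leq\delta}(N-w(\lambda))\leq\sum_{|\lambda|\leq\delta}(N-L(\lambda)).
\]
By Corollary \ref{lower}, equality holds throughout. Therefore
\[
J_m=I_m\quad(1\leq m\leq N),\qquad w=L,
\]
and the leading partitions of $J_m$ and of $J^A_m$ are exactly those with $w(\lambda)<m$. In particular, $J_m$ is stable under the specialized operators $g(D)$.

Let $\lambda$ belong to the class $\Gamma$, and choose $f\in J_{w(\lambda)+1}$ with leading term $\hm_\lambda$. By Lemma \ref{proj}, $\Pi_\Gamma f$ lies in the same ideal and has the same leading term. So
\[
\Pi_\Gamma f=\sum_{\mu\in\Gamma,\ \mu\preceq\lambda}c_\mu\,\varphi(\Pi_\Gamma\hm_\mu),\qquad c_\mu\in\KK,\quad c_\lambda=1 .
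\]
The polynomial $\bar P_\lambda=\sum c_\mu\Pi_\Gamma\hm_\mu$ is regular at $t_0$ and has the required form. The $\varphi(\bar P_\lambda)$ with $w(\lambda)<m$ lie in $J_m$ and realize each of its leading partitions once. Hence they form a basis. Type $A$ is handled in the same way, using Lemma \ref{inv}.

Finally, if $w(\lambda)=0$, then the path of $\lambda$ is self-avoiding. Its edges can be traversed in only one order, so $\Gamma=\{\lambda\}$ and $\bar P_\lambda=P_\lambda$.
\end{proof}

\begin{rem}\label{num}
Theorem \ref{main} remains true for nonzero complex $a,b,c,d$ with $abcd\notin t_0^{\ZZ}q^{\ZZ}$. Indeed, $J_m$ is defined over $\CC(u)$. The matrix entries of van Diejen's operators are Laurent polynomials in $a,b,c,d,a^*$, so the stability of $J_m$ survives the specialization. The condition on $abcd$ is all that the proof of Lemma \ref{proj} needs for $P_\lambda$. The construction of $\bar P_\lambda$ above then applies without change.
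\end{rem}

\section{Application to bounded degree and coincident root loci}

Until Remark \ref{open}, let $r=2$ and let $u$ be an indeterminate, so that $t_0=u$ and $q=u^{-\ell}$. We identify $\mathcal C$ with $\ZZ$ by $(x,y)\mapsto x-\ell y$. The steps are then $+1$ and $-\ell$.

We use one further result, due to Raicu, Sam, Weyman and Yang \cite[Theorem 1.4]{RSWY}. It is the injectivity of the Foulkes--Howe map, which in our notation reads as follows.

\smallskip
\noindent(FH) For $n=j\ell$, no nonzero element of $J^0_j$ has degree at most $j$ in each variable.

\begin{lem}\label{fwd}
We have $L^+(\lambda)\leq w^+(\lambda)$. Moreover, in the forward decomposition, every nonempty $\omega_i$ that comes after the first vertical step of $\gamma$ ends with a horizontal step.
\end{lem}

\begin{proof}
Suppose that $\gamma$ begins with exactly $p$ horizontal steps. Then $p<\ell$. Let $j$ be the total winding number of $\omega_0,\dots,\omega_p$. The walk $\omega_0e_1\cdots e_p\omega_p$ has $j\ell+p$ horizontal and $j$ vertical steps. So the last $j\ell$ parts of $\lambda$ form a base cluster.

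Now let $i>p$ and $v=\gamma_i$. We have $\gamma_{p+1}<0$, and $\gamma$ cannot rise past $\gamma_0=0$. So $v<0$. Since $\gamma$ falls by at most $\ell$ at each step, some earlier vertex of $\gamma$ lies in $(v,v+\ell]$. The walk $\omega_i$ avoids this vertex and rises by unit steps. So it stays below $v+\ell$. In particular, its last step is not vertical.

Let $j'$ be the winding number of $\omega_i$. Let $j'\geq\alpha_1\geq\dots\geq\alpha_{j'\ell}$ be the heights of its horizontal steps, measured from its start. For $1\leq h\leq j'$, the step corresponding to $\alpha_{h\ell}$ starts at $v+(j'-h)\ell-\ell\alpha_{h\ell}$. Since this is less than $v+\ell$, we have $\alpha_{h\ell}\geq j'-h$. So these parts form an upper cluster.
\end{proof}

\begin{lem}\label{lexcl}
Let $n=j\ell$, and let $\alpha$ be a base or upper cluster of weight $j$. Then $\alpha$ is not a lexicographically leading partition of $J^0_j$ or $J^A_j$.
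\end{lem}

\begin{proof}
For a base cluster and $J^0_j$, this is (FH). It follows for $J^A_j$, because the rank of a matrix can only drop at $u=1$.

Let $\alpha$ be an upper cluster, and suppose that it leads a homogeneous element $f$ of either ideal. Then
\[
\tilde f=(x_1\cdots x_n)^{\alpha_1}f(x_1^{-1},\dots,x_n^{-1})
\]
lies in the same ideal. Its $\prec$-leading partition is $\lambda=(\alpha_1-\alpha_n,\dots,\alpha_1-\alpha_2,0)$, which satisfies (\ref{nocrit}). For $J^A_j$, this contradicts Proposition \ref{cluster}.

It remains to treat $J^0_j$. Restriction to the wheels $(z_i,uz_i,\dots,u^kz_i)$, $1\leq i\leq j$, sends the $p$-th power sum to $(1+u^p+\dots+u^{kp})\sum_iz_i^p$. So, over $\CC[u]_{(u-1)}$, it maps onto the symmetric polynomials in the $z_i$. Its kernel therefore specializes to $J^0_j$ at $u=1$.

For $p\in\ZZ$, the operator $(1-u)^{-n}D^A(-u^p)$ is regular at $u=1$ by the determinantal formula \cite[VI (3.2)]{Mac}. Its limit is the Sekiguchi operator, which is triangular with diagonal entries $\prod_i(p+n-i-\ell\mu_i)$. By Lemma \ref{inv}, these commuting limits preserve $J^0_j$. Their joint eigenvalues separate the classes. So $J^0_j$ contains the component of $\tilde f$ in the generalized eigenspace of the class $\Gamma$ of $\lambda$, and this component is nonzero.

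Every $\mu\in\Gamma$ satisfies (\ref{nocrit}), so $\mu_1\leq j$. By triangularity, the component has degree at most $j$ in each variable. This contradicts (FH).
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
We may assume that $m\leq N$. The lexicographic order is also compatible with unions of parts. So Lemma \ref{lexcl} and the proof of Proposition \ref{upper} show that every lexicographically leading partition of $J^A_m$ or $J^0_m$ has $w^+(\lambda)<m$. In each degree we therefore have
\[
\sharp\{L^+<m\}=\dim J^A_m\leq\dim J^0_m\leq\sharp\{w^+<m\}\leq\sharp\{L^+<m\}.
\]
The equality comes from Theorem \ref{main}, the identity $w=L$, and Proposition \ref{sum}. The first inequality is semicontinuity, and the last is Lemma \ref{fwd}. So equality holds throughout. This proves the theorem for $J^A_m$ and $J^0_m$, and it shows that $w^+=L^+$.

Let $U_\delta$ be the sum of the spaces $\varphi(V_\Gamma)$ over the classes of size $\delta$ partitions. By Theorem \ref{main}, $J_m=\bigoplus_\delta(J_m\cap U_\delta)$. Taking the part of degree $\delta$ is injective on $U_\delta$. By dimensions, it maps $J_m\cap U_\delta$ onto the degree $\delta$ part of $J^A_m$. By Lemma \ref{proj}, it preserves lexicographically leading partitions. Hence $J_m$ has the same ones as $J^A_m$.

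Finally, a polynomial has degree at most $M$ in each variable exactly when its lexicographically leading partition has $\lambda_1\leq M$.
\end{proof}

Let $R=\CC[e_0,\dots,e_M]$ and $e(z)=\sum_ie_iz^i$. Let $\mathcal J\subset R$ be the ideal generated by the coefficients of $e(z)^\ell$. Parts (ii) and (iii) below were conjectured in \cite[\S1]{RSWY}, where the regularity formula is proved for $m=1$, $M-1$ and $M$. The formula also agrees with the minimal degrees observed by Bernevig and Haldane \cite{BH}.

\begin{cor}\label{conj}
\begin{enumerate}
\item[(i)] For $1\leq m\leq N$, the variety of binary forms of degree $n$ that are divisible by the $\ell$-th power of a form of degree $m$ has the Hilbert function
\[
M\mapsto\sharp\{\lambda\in\pi_n\,;\,\lambda_1\leq M,\ w^+(\lambda)\geq m\}.
\]
\item[(ii)] A basis of the degree $m\ell$ part of $\mathcal J^m$ with distinct initial terms is a Gr\"obner basis of $\mathcal J^m$, for the reverse lexicographic order with $e_0>\dots>e_M$.
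\item[(iii)] For $1\leq m\leq M$,
\[
\operatorname{reg}(\mathcal J^m)=\Bigl\lfloor\frac{M+m+1}2\Bigr\rfloor\ell-\Bigl\lfloor\frac{M-m+1}2\Bigr\rfloor .
\]
\end{enumerate}
\end{cor}

\begin{proof}
Forms of degree $M$ in the coefficients of a binary form are the same as symmetric polynomials of degree at most $M$ in each of its roots. So (i) is Theorem \ref{bounded} for $J^0_m$.

As in \cite{FS,K1}, pair these polynomials with the degree $n$ part of $R$, so that $e_\lambda=\prod_ie_{\lambda_i}$ is dual to $m_\lambda$. Then $e(x_1)\cdots e(x_n)$ is evaluation at $x$. So the annihilator of $J^0_m$ is the degree $n$ part of $\mathcal J^m$. By Theorem \ref{bounded}, the initial ideal of $\mathcal J^m$ is spanned by the $e_\lambda$ with $w^+(\lambda)\geq m$.

(ii) We must show that each such $e_\lambda$ has a divisor of degree $m\ell$ of the same kind. It suffices to lower the total weight of a family of clusters by exactly one. From an upper cluster, delete the last $\ell$ parts. For a base cluster $\alpha_1\geq\dots\geq\alpha_{j\ell}$, let $i\geq1$ be minimal such that $i=j$ or $\alpha_{i\ell+1}\leq j-i$. Its last $(j-i)\ell$ parts form a base cluster, and its first $(i-1)\ell$ parts form an upper cluster. Their total weight is $j-1$.

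(iii) Put $p=\lfloor(M-m+1)/2\rfloor$ and $n_0=m\ell-1+kp$. We show that $n_0$ is the top degree of $R/\mathcal J^m$. The regularity is then $n_0+1$, which is the stated number.

Write $H$ and $V$ for the two steps. The path $(H^\ell V)^{m-1}H^k(V^2H^k)^p$ has $n_0$ horizontal steps, all at heights at most $M$, and it has $L^+=m-1$. So $R/\mathcal J^m$ is nonzero in degree $n_0$.

Conversely, let $n\geq m\ell$, $\lambda_1\leq M$ and $L^+(\lambda)=i<m$. The forward loop erasure $\gamma$ has $n-i\ell\geq\ell$ horizontal steps, so some of them follow its first vertical step. By Lemma \ref{fwd}, all the closed walks in the decomposition are complete by the last horizontal step of the path. They use $i$ vertical steps. Hence the horizontal steps of $\gamma$ have heights at most $M-i$. By Lemma \ref{basic}(ii), any two consecutive heights carry at most $k$ of them. So
\[
n\leq i\ell+k\bigl(\lfloor(M-i)/2\rfloor+1\bigr).
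\]
The right side increases with $i$ and equals $n_0$ at $i=m-1$.
\end{proof}

\begin{rem}\label{open}
For every $r$, we expect the elements of $J_m$ of degree at most $M$ in each variable to form a space of dimension
\[
\sharp\{\lambda\in\pi_n\,;\,\lambda_1\leq M,\ L^+(\lambda)<m\}.
\]
This holds for $m=1$ by Theorem \ref{main}, and for $r=2$ by Theorem \ref{bounded}. We have not proved it in the remaining cases. There, a later closed walk in the forward decomposition can pass below the origin of the cylinder, and the proof of Lemma \ref{fwd} does not carry over.
\end{rem}

\end{document}
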